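\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand*\Z{\mathbb Z}
\newcommand*\N{\mathbb N}
\newcommand*\Q{\mathbb Q}
\newcommand*\pn{\mathsf n}
\newcommand*\pmm{\mathsf m}
\newcommand*\vi{\mathsf i}
\newcommand*\vj{\mathsf j}
\newcommand*\pars{\bar{\mathsf n}}
\newcommand*\Ch{\mathcal C}
\newcommand*\Class{\mathcal K(\mathcal I,\mathcal J)}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}

\begin{document}
\title{The Decidable Classes of Nested Iterated Schemata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An iterated schema describes a family of propositional formulae indexed by integer parameters.
Satisfiability is undecidable in general. It is known to be decidable for regularly nested schemata, and for the larger class of bound-linear schemata.
We determine exactly how much arithmetic can be allowed in such results.
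Add to the regularly nested schemata any finite stock of domain constraints and index expressions, with any number of parameters, any number of indices per proposition, and arbitrary linear arithmetic.
We prove that the resulting class is decidable if and only if a definable renumbering of the indices, called a \emph{folding}, reduces its arithmetic to the order and to constraints in one variable.
Otherwise its satisfiability problem is as hard as the halting problem.
A single procedure terminates on all the decidable classes, and it computes the set of parameter values for which a schema is satisfiable.
For monadic classes specified by linear forms alone, the criterion becomes an explicit condition on a group of affine maps.
\end{abstract}

\section{Introduction}

A circuit of variable width is naturally specified by one formula in which the width is a parameter.
For instance, the following specification interleaves two $\pn$-bit words $X$ and $Y$ into a word $Z$, and then increments $Z$:
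\[
\begin{aligned}
Mix&=\bigwedge_{\vi=1}^{\pn}(Z_{2\vi-1}\Leftrightarrow X_\vi)\wedge(Z_{2\vi}\Leftrightarrow Y_\vi),\\
Inc&=C_1\wedge\bigwedge_{\vj=1}^{2\pn}(S_\vj\Leftrightarrow Z_\vj\oplus C_\vj)\wedge(C_{\vj+1}\Leftrightarrow Z_\vj\wedge C_\vj).
\end{aligned}
\]
Such expressions are the \emph{iterated schemata} of Aravantinos, Caferra and Peltier \cite{tab09}.
Verifying the circuit for all widths amounts to showing that some schema has no satisfiable instance, and this problem is undecidable.

The main theorem of \cite{nested} is that the calculus {\sc dpll}$^\star$ terminates on \emph{regularly nested} schemata.
These have one parameter and one index per proposition, every index is a constant or a variable plus a constant, and all iterations range over the same interval.
The same authors later proved decidability for \emph{bound-linear} schemata \cite{jair}.
There is still one parameter, but indices and upper bounds of iterations may have the form $\pm\vi+k\pn+c$.
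Cerna \cite{cerna} obtained decidable classes with several parameters.
In the other direction, allowing the index $2\vi$, or the index $\vi+\pmm$ with a second parameter $\pmm$, gives undecidable classes \cite{jair}.

Many cases lie between these results.
The schema $Mix\wedge Inc$ reads $Z$ both at $\vj$ and at $2\vi$, and yet it belongs to a decidable class (Theorem~\ref{thm:balanced}).
Even the ranges of the variables matter.
If the constraint $\vj=2\vi$ is made available for $\pn\le\vi\le100\pn$, we get a decidable class.
If it is made available for $0\le\vi\le\pn$, we get an undecidable one (Example~\ref{ex:double}).

In this paper we classify all such extensions.
A \emph{signature} $\Sigma$ is a finite list of constraints and index expressions, with no restriction on arities, coefficients or the number of parameters.
The \emph{$\Sigma$-schemata} are built like regularly nested schemata, but may also use the members of this list.
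Every schema is equivalent to a $\Sigma$-schema for some $\Sigma$.
Our main result (Theorem~\ref{thm:main}) is the following.
\begin{quote}
\emph{Satisfiability of $\Sigma$-schemata is decidable iff $\Sigma$ is foldable.
One procedure decides all these classes.
For every other signature the problem is r.e.-complete.}
\end{quote}
Here $\Sigma$ is foldable if its indices can be rearranged on a line, by a map definable in linear arithmetic, so that everything in $\Sigma$ is first-order definable from the order of that line and from constraints in one variable.
Thus no procedure decides the class of a signature that ours does not decide.

Section~\ref{sec:schemata} introduces signatures.
Section~\ref{sec:folding} presents the decision procedure and a way to construct foldings.
Section~\ref{sec:ladders} studies \emph{ladders}, which are the obstruction to decidability.
Section~\ref{sec:classes} proves the main theorem and derives explicit classes from it.
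Section~\ref{sec:conclusion} discusses related work and what remains open.

\section{Schemata and Signatures}
\label{sec:schemata}

We use the language of \cite{nested}, with negation allowed at any position.
A \emph{linear expression} is an integer combination of integer variables plus an integer.
A \emph{constraint} is a first-order formula of $(\Z,0,1,+,<)$.
\emph{Patterns} are built from atoms $P_{e_1,\dots,e_m}$, whose indices are linear expressions, by Boolean connectives and by \emph{iterations} $\bigwedge_{\vi|C}\pi$ and $\bigvee_{\vi|C}\pi$.
The \emph{domain} $C$ is a constraint that confines $\vi$ between two linear expressions.
There are infinitely many symbols $P$ of each arity $m\ge1$ (a symbol without index can be given a dummy one).
Those of arity $1$ are \emph{monadic}.
The \emph{test} $[C]$ abbreviates $\bigvee_{\vj|\vj=0\wedge C}\top$ with $\vj$ fresh. It is true iff $C$ is.

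A \emph{schema} is a pattern together with a constraint on its free variables, the \emph{parameters} $\pars=(\pn_1,\dots,\pn_d)$, where $d\ge1$.
A value $\nu\in\N^d$ of the parameters turns the pattern into a propositional formula.
The \emph{spectrum} of the schema is the set of those $\nu$ that satisfy the constraint and make this formula satisfiable.
The schema is \emph{satisfiable} iff its spectrum is not empty.
Clearly the satisfiable schemata are recursively enumerable (r.e.).

Besides the compactness theorem and K\"onig's lemma, we use two classical results.
First, linear arithmetic is decidable, and each constraint is effectively equivalent to a Boolean combination of inequalities and congruences \cite{cooper}.
Second, formulae of monadic second-order logic on finite words, and of weak monadic second-order logic on $(\N,\le)$, can be effectively translated into finite automata \cite{buchi,elgot}.

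Throughout the paper, a \emph{relation} is a family $R=(R_\nu)_{\nu\in\N^d}$ of subsets of $\Z^k$ defined by a constraint $R(\bar x,\pars)$.
The parameters do not count in the arity $k$.
We usually omit $\nu$. Inclusions and operations are then meant for each $\nu$, and a finite union has a number of terms independent of $\nu$.
A relation is \emph{bounded} if its cardinality is bounded independently of $\nu$.
A \emph{modulus} of $R$ is a positive common multiple of the moduli in some quantifier-free definition of $R$.
A \emph{hyperplane} is a relation $w\cdot\bar x=u(\pars)$, where $u$ is a linear expression and the \emph{normal} $w$ is a nonzero integer vector.
A relation is \emph{thin} if it is contained in finitely many hyperplanes.

\begin{lemma}
\label{lem:boundary}
Let $X\subseteq\Z^k$ be a relation with modulus $M$, and let $V\subseteq M\Z^k$ be finite.
The points $z\in X$ with $z+V\not\subseteq X$ lie on finitely many hyperplanes whose normals are not orthogonal to $V$.
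In particular, if $X$ is not thin then, for each $L$, some $X_\nu$ contains a cube $z+M[0..L]^k$.
\end{lemma}
\begin{proof}
Suppose $z\in X$ and $z+v\notin X$ with $v\in V$.
The congruences defining $X$ have the same value at both points, so one of the inequalities $w\cdot\bar x\le u$ does not.
Hence $w\cdot v\ne0$ and $|w\cdot z-u|\le|w\cdot v|$.
\qed
\end{proof}

\begin{definition}[Signature]
A \emph{signature} $\Sigma$ consists of:
\begin{itemize}
\item a \emph{frame} $D=[a..b]$, where $a,b$ are linear expressions in $\pars$ with $a\le b$ for all $\nu$;
\item finitely many relations $G\subseteq D^k$, of any arities, called \emph{guards};
\item finitely many \emph{templates} $(G,\bar e)$, where $G(\bar x,\pars)$ is a guard and $\bar e$ is a nonempty tuple of linear expressions in $\bar x,\pars$.
\end{itemize}
The frame is always a guard, and $(D,x)$ is always a template, called \emph{basic}.
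\end{definition}

\begin{definition}[$\Sigma$-Schema]
\emph{$\Sigma$-patterns} are built by Boolean connectives and iterations over $D$ from:
\begin{itemize}
\item tests on the parameters, and monadic atoms $P_{\vi+c}$, $P_{a+c}$, $P_{b+c}$ with $c\in\Z$;
\item tests $[G(\bar t)]$, for a guard $G$;
\item guarded atoms $[G(\bar t)]\wedge P_{\bar e(\bar t)}$, for a template $(G,\bar e)$.
\end{itemize}
Here $\bar t=(\vi_1+c_1,\dots,\vi_k+c_k)$ with distinct variables and arbitrary integers, the variables $\vi,\vi_1,\dots,\vi_k$ are not parameters, and $P$ is any symbol of the right arity.
A \emph{$\Sigma$-schema} is a schema whose pattern is a $\Sigma$-pattern with no free variables other than $\pars$.
An \emph{extended} $\Sigma$-schema may also contain tests $[\vi\le\vj]$, and tests $[U(\vi)]$ for arbitrary unary relations $U$.
\end{definition}

For the frame $[0..\pn]$, the first item already gives all regularly nested schemata aligned on that frame.
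At the other extreme, any schema is equivalent to a $\Sigma$-schema for a suitable $\Sigma$.
Indeed, take a frame containing all values of the bound variables, turn each domain into a test, and guard each atom by the domains of the iterations above it.
We prove decidability for extended $\Sigma$-schemata, and undecidability without the extension.

\section{A Decision Procedure: Folding}
\label{sec:folding}

\subsection{Foldings}

A relation contained in $\N^k$ is \emph{plain} if it is defined, for all $\nu$, by one first-order formula with quantifiers over $\N$ and with atoms $x\le y$ and $U(x)$, where the $U$ are unary relations.
For example, $y=x+3$ and $x\le y\wedge 3y\le\pn_1+2\pn_2$ are plain.

Let $A$ be the set of all tuples $\bar e(\bar x)$, where $(G,\bar e)$ is a template of $\Sigma$ and $\bar x\in G$.
It is finite for each $\nu$, and it contains $D$ because of the basic template.

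\begin{definition}[Folding]
A \emph{folding} of $\Sigma$ is a family of injections $\kappa_\nu:A_\nu\to\N$, defined by constraints (one for each length of tuples), under which the following have plain images:
the order of $D$, every guard, and, for every template $(G,\bar e)$, the set
\[\{(x_1,\dots,x_k,\bar e(\bar x))\mid\bar x\in G\}\subseteq A^{k+1}.\]
The signature is \emph{foldable} if it has a folding.
\end{definition}

\begin{example}
Take the frame $[0..\pn]$ and the guard $x+y=\pn$.
A folding is given by $\kappa(x)=2x$ if $2x\le\pn$, and $\kappa(x)=2(\pn-x)+1$ otherwise.
It places $x$ and $\pn-x$ side by side.
\end{example}

\begin{theorem}
\label{thm:spectrum}
There is a procedure which, given an extended $\Sigma$-schema $S$ for some foldable $\Sigma$, outputs a constraint defining the spectrum of $S$.
It needs neither $\Sigma$ nor a folding as input.
\end{theorem}
\begin{proof}
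Enumerate all triples made of a signature, constraints proposed for $\kappa$, and plain definitions proposed for the required images.
Correctness of a triple is a sentence of linear arithmetic, hence decidable.
So we eventually find a signature that admits $S$, together with a folding $\kappa$.

All index tuples used by $S$ lie in $A\cup[a-c..b+c]$ for some $c\in\N$.
Extend $\kappa$ injectively to the at most $2c$ new indices, by numbering them from $\max\kappa(A)+1$ on.
The extension is still defined by constraints.

Represent a bound variable $\vi$ by $\kappa(\vi)$, which ranges over the unary relation $\kappa(D)$.
Represent a symbol $P$ by the finite set $X_P$ of the images of the tuples at which $P$ is true.
Since $\kappa$ is injective, interpretations of $P$ correspond to choices of $X_P$.
The relation $y=x+c'$ on $D$ is first-order definable from the order, so its image is plain.
Hence tests, guarded atoms, and atoms $P_{\vi+c'}$ with $\vi+c'\in D$ are first-order expressible from plain relations and the sets $X_P$.
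In the remaining cases the index equals one of finitely many expressions in the parameters, and unary relations describe both the case and the image of the index.
Quantifying the $X_P$ existentially, we get a weak monadic second-order sentence over $(\N,\le)$ with finitely many unary relations.
It holds at $\nu$ iff $\nu$ is in the spectrum.

By quantifier elimination, each unary relation is equivalent on $\N$ to a Boolean combination of congruences $x\equiv r\pmod M$, comparisons $x<h(\nu)$ and conditions $0<h(\nu)$, where the functions $h:\N^d\to\N$ are defined by constraints.
Congruences are weak monadic second-order definable.
So our sentence has the form $\Phi(h_1(\nu),\dots,h_m(\nu))$, where $\Phi(z_1,\dots,z_m)$ is a formula of $(\N,\le)$ alone.

Translate $\Phi$ into a deterministic automaton that reads a word in which the positions $z_1,\dots,z_m$ are marked.
From each state, the state reached after $g$ unmarked letters is an ultimately periodic function of $g$.
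Acceptance therefore depends only on the relative order of the $z_l$, and on threshold and congruence conditions on the gaps.
This gives a constraint equivalent to $\Phi$, into which we substitute the $h_l$.
\qed
\end{proof}

\subsection{Links and Orbits}

A \emph{segment} of \emph{step} $(p,q)$, where $p,q$ are nonzero integers, is a set
\[\{(x+sp,\,y+sq)\mid 0\le s<\ell\}\subseteq D_\nu^2,\]
possibly empty.
We view it as a monotone partial bijection of $D_\nu$.
A \emph{link} is a binary relation $f$ such that all the $f_\nu$ are segments of one fixed step.
A relation on $D$ \emph{reduces to} a set $F$ of links if it is defined, for all $\nu$, by one first-order formula with quantifiers over $D$ and with atoms $x\le y$, $U(x)$ for unary relations $U$, and $(x,y)\in f$ for $f\in F$.

We want to iterate links while ignoring bounded displacements.
Let $\Z^*$ be an elementary extension of $(\Z,0,1,+,<)$, and let the parameters take a nonnegative value $\nu$ in $\Z^*$.
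The quotient $\Z^*/\Z$ is an ordered vector space over $\Q$.
We write $\langle x\rangle$ for the \emph{class} of $x$ in it.
A nonempty link $f$ of step $(p,q)$ induces an affine bijection $\langle f\rangle$, of slope $q/p$, between two closed intervals of classes.
We call the ends of these two intervals the \emph{end classes} of $f$.

\begin{definition}[Orbit]
Let $F$ be a finite set of links.
Join $\langle x\rangle$ and $\langle y\rangle$ whenever $(x,y)\in f$ for some $f\in F$.
The connected components of this undirected graph on the classes of $D_\nu$ are the \emph{orbits}.
We say that $F$ \emph{has finite orbits} if they are all finite, for every $\Z^*$ and every $\nu$.
\end{definition}

\begin{lemma}
\label{lem:fold}
If $F$ has finite orbits, there is a family of injections $\kappa_\nu:D_\nu\to\N$, defined by a constraint, under which every relation that reduces to $F$ has a plain image.
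\end{lemma}
\begin{proof}
It suffices to make the images of the order and of the links plain, since defining formulae can then be translated along $\kappa$.
A \emph{candidate} is a constraint proposed for $\kappa$, with plain definitions proposed for these images.
Its correctness at $\nu$ is a constraint on $\nu$.
If finitely many candidates cover $\N^d$, we combine them by cases and are done.
Otherwise, by compactness, there are $\Z^*$ and $\nu$ at which no candidate is correct.
We refute this by constructing one.

Call an element of $\Z^*$ a \emph{constant} if it is definable from $\nu$.
The classes of constants form a $\Q$-subspace, and they consist of constants.
By quantifier elimination, a definable subset of $D$ is a finite union of arithmetic progressions with standard steps, each having a first and a last element.
So if it meets only finitely many classes, it is finite.
If $\langle a\rangle=\langle b\rangle$, then $D$ is a finite set of constants and $\kappa(x)=x-a$ works.
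Assume $\langle a\rangle<\langle b\rangle$.

Let $\Omega$ be the union of the orbits of $\langle a\rangle$, $\langle b\rangle$ and the end classes of the links.
It is a finite set of classes of constants.
Choose representatives $a=c_0<\dots<c_t=b$.
With $m_l=\lfloor(c_l+c_{l+1})/2\rfloor$, partition $D$ into the \emph{halves}
\[[c_l..m_l]\text{, with origin }c_l,\qquad[m_l+1..c_{l+1}-1]\text{, with origin }c_{l+1},\]
adding $b$ to the last one.
For a half $J$, let $o_J$ be its origin, $\langle J\rangle$ its interval of classes, and $\ell_J>0$ the length of that interval.

Let $f\in F$ have slope $\alpha$.
The map $\langle f\rangle$ sends the part of $\Omega$ in its domain onto the part of $\Omega$ in its range, and it preserves midpoints.
So each half $J$ is in one of two cases:
\begin{enumerate}
\item $\langle J\rangle$ meets $\dom\langle f\rangle$ at most in $\langle o_J\rangle$;
\item $\langle f\rangle$ maps $\langle J\rangle$ onto $\langle J'\rangle$ for a half $J'$, and maps $\langle o_J\rangle$ to $\langle o_{J'}\rangle$. Then $\ell_{J'}=|\alpha|\ell_J$.
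\end{enumerate}
Choose positive integers $\lambda_J$ such that $\lambda_J\ell_J=\lambda_{J'}\ell_{J'}$ whenever $\ell_J$ and $\ell_{J'}$ are proportional over $\Q$.
Give the halves distinct numbers $r_J\in[0..2t-1]$, and set
\[\kappa(x)=2t\,\lambda_J\,|x-o_J|+r_J\qquad(x\in J).\]
This is an injection definable from $\nu$.
It is monotone on each half, and the image of each half is given by a unary relation.
So the image of the order is plain at $\nu$.

Consider now $f$ on $J$.
In case 2 we have $\lambda_{J'}|\alpha|=\lambda_J$.
Hence, for $x\in J$ with $f(x)\in J'$, the difference $\kappa(f(x))-\kappa(x)$ is an affine function of $x$ of slope $0$, and its class is $0$.
It is therefore a fixed standard integer $\delta$.
The image of these pairs is $\{(z,z+\delta)\mid z\in U\}$ for a unary relation $U$, which is plain.
In both cases, the other $x\in J\cap\dom f$ form a definable subset of the two extreme classes of $J$.
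They contribute finitely many pairs of constants, and each such pair is a product of two unary relations.
So the image of $f$ is plain at $\nu$, and we have a correct candidate.
\qed
\end{proof}

\section{Ladders}
\label{sec:ladders}

From now on $\Sigma$ is fixed, and patterns are $\Sigma$-patterns that are not extended.
In particular, they need not be able to compare two bound variables, or to test two indices for equality.

\subsection{Descriptions}

A property of $\nu$ and of the interpretation of some symbols is \emph{expressible} if some pattern, with no free variable other than $\pars$, can be made true by a choice of additional \emph{auxiliary} symbols exactly when the property holds.
Auxiliary symbols are always renamed apart when patterns are combined.

A \emph{track} is a map from $D$ to a finite alphabet that contains a blank letter. It is coded by monadic symbols.
Every regular property of a tuple of tracks is expressible.
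Indeed, take a symbol $Q^s$ for each state $s$ of a deterministic automaton.
Require $Q^s_a$ for the initial state, propagate the states from $\vi$ to $\vi+1$, and require $\neg Q^s_{b+1}$ for the rejecting states.

\begin{definition}[Description]
A \emph{description} is a pair of patterns $(\theta,\phi(\bar x))$, where $\theta$ has no free variable other than $\pars$.
It \emph{draws} $Y\subseteq D_\nu^k$ at $\nu$ if, in some model of $\theta$ at $\nu$, the tuples of $D_\nu^k$ satisfying $\phi$ are exactly those of $Y$.
A relation $R\subseteq D^k$ is \emph{describable} if some description draws $R_\nu$, and nothing else, at every $\nu$.
A \emph{point} is a describable unary relation with at most one element.
\end{definition}

\begin{lemma}
\label{lem:closure}
\begin{enumerate}
\item Guards and conditions on the parameters are describable.
Describable relations are closed under Boolean operations in $D^k$, products, permutations of coordinates, projections, and shifts $R\mapsto(R+v)\cap D^k$ with $v\in\Z^k$.
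\item A unary relation that is monadic second-order definable in $(D,\le)$ from describable unary relations is describable.
\item A bounded describable unary relation is a finite union of points.
Every relation contained in a bounded describable relation is describable.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, conjoin the patterns $\theta$, and apply the connective, iteration or substitution to the patterns $\phi$.
Shifts also use the tests $[x+c\in D]$.
For 2, copy the given relations on tracks, and require of a new track the regular property of being the defined set.
For 3, the $j$-th element of a describable unary relation is a point by 2, which gives the first claim.
Let now $R\subseteq B$, with $B$ bounded and describable, and cover the projections of $B$ by finitely many points.
Then $R$ is a finite union of products of these points, each taken under the condition on the parameters that the product is contained in $R$.
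\qed
\end{proof}

An \emph{oblique line} is a line $w_1x+w_2y=u$ with $w_1w_2\neq0$.

\begin{lemma}
\label{lem:lines}
\begin{enumerate}
\item For each binary description and each $m\ge1$ there is a second description with the following property.
If the first draws at $\nu$ a set $B$ that lies on $m$ oblique lines, then the second draws at $\nu$ every subset of $B$.
\item A describable binary relation that lies on finitely many parallel oblique hyperplanes is a finite union of describable links.
\end{enumerate}
\end{lemma}
\begin{proof}
1. View $B$ as a bipartite graph, of degree at most $m$.
Each right vertex shares a neighbour with at most $m(m-1)$ others.
So the right vertices can be given $m^2$ colours in such a way that the neighbours of any left vertex have distinct colours.
A subset of $B$ is then specified by listing, at each left vertex, the colours of the neighbours to keep.
Hence we can replace $\phi(x,y)$ by $\phi(x,y)\wedge\bigvee_{c=1}^{m^2}(P^c_x\wedge Q^c_y)$ with fresh symbols.

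2. Let $B$ be the relation and $M$ a modulus of $B$.
Let $v\in M\Z^2$ be a nonzero vector parallel to the lines.
The relations $B\setminus(B+v)$ and $B\setminus(B-v)$ are describable.
They are bounded, since by Lemma~\ref{lem:boundary} they also lie on finitely many lines not parallel to $v$.
So $B$ is the union of a bounded number of maximal segments of step $v$.
Order these lexicographically by their first elements.
The $j$-th one (empty if there is none) is a link $f$, and its first and last elements are describable by Lemma~\ref{lem:closure}(3).
By part 1, some description draws $f_\nu$ at every $\nu$.
Add to it the requirement that, for the drawn set $Y$, the sets $Y\setminus(Y+v)$ and $Y\setminus(Y-v)$ consist exactly of these first and last elements.
It then draws only $f_\nu$.
\qed
\end{proof}

\subsection{Channels and Undecidability}

A segment $f$ \emph{carries} a track $\tau$ to a track $\tau'$ if $\tau$ is blank outside $\dom f$, $\tau'$ is blank outside $\ran f$, and $\tau'(f(x))=\tau(x)$ for all $x\in\dom f$.

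\begin{definition}[Channel]
A \emph{channel} $\Ch$ assigns to each $\nu$ a set $\Ch_\nu$ of segments so that, for every finite alphabet, the property ``some member of $\Ch_\nu$ carries $\tau$ to $\tau'$'' is expressible.
A link $f$ is \emph{usable} if $\nu\mapsto\{f_\nu\}$ is a channel.
\end{definition}

Inverting all the segments of a channel gives a channel.

\begin{lemma}
\label{lem:drawn}
The segments of a given step $v$ drawn by a given description form a channel.
In particular, describable links are usable.
\end{lemma}
\begin{proof}
A set $Y\subseteq D^2$ is a segment of step $v$ iff both projections of $Y\setminus(Y+v)$ have at most one element.
This is expressible, by copying the projections on tracks.
Carrying is then stated directly, with two nested iterations and the pattern $\phi$.
\qed
\end{proof}

\begin{definition}[Ladder]
A \emph{ladder of size $L$} for segments $f_1,\dots,f_m$ is a family $(x_{r,s})_{0\le r,s\le L}$ of elements of $D_\nu$ such that:
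\begin{itemize}
\item each \emph{row} $x_{r,0},\dots,x_{r,L}$ is strictly monotone, and distinct rows have disjoint convex hulls;
\item for each $r<L$, one of the $f_j$ or of their inverses maps $x_{r,s}$ to $x_{r+1,s}$ for all $s$.
\end{itemize}
The signature is \emph{wild} if there are channels $\Ch^1,\dots,\Ch^m$, not necessarily distinct, such that for every $L$ there are $\nu$ and segments $f_j\in\Ch^j_\nu$ with a ladder of size $L$.
Otherwise it is \emph{tame}.
\end{definition}

\begin{theorem}
\label{thm:wild}
If $\Sigma$ is wild, then satisfiability of $\Sigma$-schemata is r.e.-complete.
\end{theorem}
\begin{proof}
After adding the inverse channels to the list, we may assume that the ladders use no inverses.
Consider a deterministic one-tape Turing machine started on the empty tape.
Write its configurations as usual, padded with empty cells, between a left and a right end marker.
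The markers are distinct and occur nowhere else. No letter of a configuration is the blank of the tracks.

A \emph{block} is a word that superposes two configurations of the same length, its \emph{input} and its \emph{output}.
All its letters also bear the same \emph{entry} in $\{\mathit{start},1,\dots,m\}$ and the same \emph{exit} in $\{\mathit{stop},1,\dots,m\}$.
If the entry is $\mathit{start}$, the input must be initial.
If the exit is $\mathit{stop}$, the input must be halting. Otherwise the output must be the successor of the input.
Blocks form a regular language.

Given a track $\tau$ over the letters of blocks, let $\mathit{out}_j$ keep the output letters at the positions with exit $j$, and be blank elsewhere.
Define $\mathit{in}_j$ likewise from the input letters with entry $j$.
From the machine we can compute a $\Sigma$-schema expressing that:
\begin{enumerate}
\item after erasing blanks, $\tau$ is a concatenation of blocks and mirror images of blocks, at least one of which has entry $\mathit{start}$;
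\item for each $j$, some member of $\Ch^j_\nu$ carries $\mathit{out}_j$ to $\mathit{in}_j$.
\end{enumerate}

Suppose that the machine halts.
For $L$ large, its run $c_0,\dots,c_t$ has $t\le L$ and can be written with configurations of length $L+1$.
Take a ladder of size $L$, in which $f_{j_r}$ leads from row $r$ to row $r+1$.
On row $r\le t$ write the block with input $c_r$, output $c_{r+1}$, entry $j_{r-1}$ and exit $j_r$.
Here the first entry is $\mathit{start}$, the last exit is $\mathit{stop}$, and $c_{t+1}=c_t$.
Leave all other positions blank.
Both conditions hold.

Conversely, suppose that they hold.
Segments are monotone, so after erasing blanks $\mathit{in}_j$ is equal to $\mathit{out}_j$ or to its mirror image.
The end markers determine how these words split into configurations, and in which direction each is read.
We obtain a bijection from the blocks with exit $j$ to the blocks with entry $j$, which matches outputs with inputs.
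Together these bijections form an injective partial map on the finite set of blocks of $\tau$.
A block with entry $\mathit{start}$ is not in its range, so iterating the map from that block leads to a block with exit $\mathit{stop}$.
The inputs met on the way form a halting run.
\qed
\end{proof}

\subsection{Two Sources of Ladders}

A \emph{box} of step $(p,q)$ and side $L$ is a set $\{(x+sp,\,y+tq)\mid0\le s,t\le L\}\subseteq D_\nu^2$.

\begin{lemma}
\label{lem:box}
Fix a description and a step.
Suppose that for each $L$ there are $\nu$ and a box of that step and of side $L$, such that every segment of that step inside the box is drawn at $\nu$.
Then $\Sigma$ is wild.
\end{lemma}
\begin{proof}
The two projections of a box are progressions.
Keep the terms strictly below the median in one whose median is smallest, and the terms strictly above the median in the other.
We still get arbitrarily large boxes, and their projections now have disjoint convex hulls.
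Given $L$, put $w=L+1$ and take such a box of side $w^2$.
In the coordinates $(s,t)$, let $f_1$ be the segment $s=t$, and $f_2$ the segment $s=t+w$.
Applying $f_1$ and $f_2^{-1}$ alternately gives the ladder
\[x_{2r,s}=x+(rw+s)p,\qquad x_{2r+1,s}=y+(rw+s)q.\]
So two copies of the channel of Lemma~\ref{lem:drawn} show that $\Sigma$ is wild.
\qed
\end{proof}

\begin{lemma}
\label{lem:orbit}
If $\Sigma$ is tame, then every finite set of usable links has finite orbits.
\end{lemma}
\begin{proof}
Let $F$ be such a set. We may assume that it is closed under inverses.
For $f\in F$ of step $(p,q)$ and $0\le c<|p|$, put $f^c=\{(x,y)\in D^2\mid(x+c,y)\in f\}$.
This link carries $\tau$ to $\tau'$ iff $\tau$ is blank at all $x>b-c$, and $f$ carries to $\tau'$ the track obtained by moving $\tau$ to the right by $c$ and filling in blanks.
So $f^c$ is usable.

Suppose that there is an infinite orbit for some $\Z^*$ and $\nu$.
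The graph is locally finite, so by K\"onig's lemma it has an infinite path of distinct classes $\xi_0,\xi_1,\dots$, with $\xi_{r+1}=\langle f_r\rangle(\xi_r)$ and $f_r\in F$.
After dropping an initial part, the path avoids all end classes.

Fix $L$, and let $(p_r,q_r)$ be the step of $f_r$.
Choose for row $0$ a progression of $L+1$ elements of $\xi_0$ with step $p_0\cdots p_{L-1}$.
Suppose that row $r<L$ is a progression in $\xi_r$ whose step is a nonzero multiple of $p_r\cdots p_{L-1}$.
Since $\xi_r$ is interior to $\dom\langle f_r\rangle$, one of the links $f_r^c$ is defined on the whole row.
Its image is a progression in $\xi_{r+1}$ whose step is a nonzero multiple of $p_{r+1}\cdots p_{L-1}$, and we take it as row $r+1$.
The rows lie in distinct classes, so they form a ladder of size $L$ for the links $f^c$.

The existence of a value of the parameters with such a ladder is a sentence of linear arithmetic.
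It holds in $\Z^*$, hence in $\Z$.
As $L$ was arbitrary, $\Sigma$ is wild.
\qed
\end{proof}

\section{Decidable Classes}
\label{sec:classes}

We now show that tame signatures are foldable.
By Lemmata~\ref{lem:orbit} and~\ref{lem:fold}, usable links can be folded, so the task is to express guards and templates by means of them.
Call a relation \emph{reducible} if it reduces to a finite set of usable links.

\subsection{The Structure of Tame Signatures}

\subsubsection{Guards.}
A \emph{sheet} is a relation $\{\bar x\in D^k\mid x_j\in\rho\}$ with $\rho$ a point, or a relation $\{\bar x\in D^k\mid(x_i,x_j)\in f\}$ with $i\ne j$ and $f$ a describable link.
In both cases the sheet is describable, and it \emph{determines} $x_j$ from the other coordinates.

\begin{lemma}
\label{lem:thin}
If $\Sigma$ is tame, then every thin describable relation $X\subseteq D^k$, $k\geq1$, is contained in finitely many sheets.
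\end{lemma}
\begin{proof}
We use induction on $k$.
For $k=1$ the relation is bounded, and Lemma~\ref{lem:closure}(3) applies.
Let $k\ge2$, let $X$ lie on the hyperplanes $H_1,\dots,H_m$, and let $M$ be a modulus of $X$.

For each normal $w$ of one of the $H_l$, choose a nonzero $v\in M\Z^k$ that is orthogonal to $w$, but not to any of the normals that are not parallel to $w$.
This is possible because $w^\perp$ is not a finite union of proper subspaces.
The relation
\[X_w=\{z\mid z,\,z+v,\,\dots,\,z+mv\in X\}\]
is describable.
For $z\in X_w$, two of these $m+1$ points lie on the same $H_l$.
The normal of that $H_l$ is then parallel to $w$, and $z\in H_l$.
So $X_w$ lies on at most $m$ hyperplanes with normals parallel to $w$.

Call a relation \emph{very thin} if it lies on finitely many intersections of two non-parallel hyperplanes.
By Lemma~\ref{lem:boundary}, if $H_l$ has normal $w$ then $(X\cap H_l)\setminus X_w$ is very thin.
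We now examine $X_w$.
\begin{itemize}
\item Suppose that $w$ has one nonzero entry.
The projection of $X_w$ on that coordinate is bounded, so $X_w$ is covered by sheets by Lemma~\ref{lem:closure}(3).
\item Suppose that $w$ has two nonzero entries.
Lemma~\ref{lem:lines}(2) applies to the projection on these two coordinates, so $X_w$ is again covered by sheets.
\item Suppose that $w$ has at least three, say $w_1w_2w_3\ne0$.
We show that $X_w$ is very thin.
Let $M'$ be a modulus of $X_w$, and put
\[u_1=M'(w_2w_3,\,0,\,-w_1w_2,\,0,\dots,0),\quad u_2=M'(0,\,-w_1w_3,\,w_1w_2,\,0,\dots,0).\]
Both vectors are orthogonal to $w$.
Let $V_L=\{su_1+tu_2\mid0\le s,t\le L\}$, and suppose that for every $L$ some $(X_w)_\nu$ contains a translate of $V_L$.
The projection of this translate on $(x_1,x_2)$ is a box of step $M'(w_2w_3,-w_1w_3)$.
A segment of that step in the box comes from points with $s-t$ constant, and these agree on $x_3,\dots,x_k$.
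So the segment is contained in a section of $X_w$ obtained by fixing $x_3,\dots,x_k$.

One description draws all such sections: restrict each of $x_3,\dots,x_k$ by a fresh monadic symbol, to be interpreted as a singleton, and project.
Each section lies on $m$ oblique lines.
By Lemmata~\ref{lem:lines}(1) and~\ref{lem:box}, $\Sigma$ is wild, a contradiction.
So for some $L$ there is no such translate, and $X_w$ is very thin by Lemma~\ref{lem:boundary}.
\end{itemize}
Let $Y$ be $X$ minus the relations $X_w$ of the first two kinds.
It is describable and very thin.
From two non-parallel hyperplanes one can eliminate $x_k$, so the projection of $Y$ on $x_1,\dots,x_{k-1}$ is thin.
By induction it is covered by sheets, and their products with $D$ are sheets that cover $Y$.
\qed
\end{proof}

\begin{lemma}
\label{lem:reducible}
If $\Sigma$ is tame, then every describable relation is reducible.
\end{lemma}
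\begin{proof}
We use induction on the arity $k$ of the relation $R$. The case $k\le1$ is trivial.
Let $M$ be a modulus of $R$, let $v=(0,\dots,0,M)$, and put $R^-=R\setminus(R+v)$ and $R^+=R\setminus(R-v)$.
These relations contain the first and the last elements of the maximal progressions of step $v$ in $R$.
They are describable, and thin by Lemma~\ref{lem:boundary}, hence covered by sheets.

The intersection of $R^\pm$ with a sheet is first-order definable from the sheet and from the projection of the intersection that forgets the determined coordinate.
The sheet is reducible by Lemma~\ref{lem:drawn}, and the projection is reducible by induction.
So $R^-$ and $R^+$ are reducible.

Finally, $(\bar x,y)\in R$ iff there is $y'\ge y$ with $y'\equiv y\pmod M$ and $(\bar x,y')\in R^+$, such that no $y''\equiv y\pmod M$ with $y<y''\le y'$ has $(\bar x,y'')\in R^-$.
These congruences are Boolean combinations of unary relations.
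\qed
\end{proof}

\subsubsection{Templates.}
An \emph{access} is a pair $(X,g)$ with the following properties.
\begin{itemize}
\item $X\subseteq D^k$ is describable. The graph of $g:X\to\Z^m$ is a relation, and $g_\nu(\bar x)=\Lambda\bar x+\gamma_\nu$ for a rational matrix $\Lambda$ that does not depend on $\nu$.
\item There are a description $(\theta,\psi)$ and a symbol $P$ not occurring in $\theta$, such that $\theta$ is satisfiable at every $\nu$ and, in its models, $\psi$ holds at $\bar x\in D^k$ iff $\bar x\in X$ and $P_{g(\bar x)}$ is true.
\end{itemize}
Templates are accesses.
So is the restriction of an access to a describable subset of $X$.
A \emph{port} is an access with $k=1$ and $\Lambda\ne0$.
Its map is injective, and we call the column $\Lambda$ its \emph{direction}.

\begin{lemma}
\label{lem:access}
Let $\Sigma$ be tame, and let $(X,g)$ be an access.
\begin{enumerate}
\item If $\Lambda$ has at least two nonzero columns, then $X$ is thin.
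\item $X$ is a finite union of describable \emph{pieces}.
On each piece, either $g$ depends only on $\nu$, or $g(\bar x)=h(x_i)$ for one coordinate $i$ and one port $(U,h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Say that the columns $\Lambda_1,\Lambda_2$ are nonzero, and let $M$ be a modulus of $X$.
If the columns are proportional, choose nonzero multiples $p,q$ of $M$ with $p\Lambda_1+q\Lambda_2=0$.
Otherwise take $p=q=M$.
If $X$ is not thin then, by Lemma~\ref{lem:boundary}, its sections obtained by fixing $x_3,\dots,x_k$ contain arbitrarily large boxes of step $(p,q)$.

Restrict each variable of $\psi$ by a fresh monadic symbol, and project on $(x_1,x_2)$.
This description draws every segment $f$ of step $(p,q)$ in such a box.
To see this, let the fresh symbols fix $x_3,\dots,x_k$ and confine $(x_1,x_2)$ to $\dom f\times\ran f$.
Make $P$ true exactly on the image of $f$ under $g$.
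If the columns are not proportional, $g$ is injective on the box.
If they are, its fibres are the lines of direction $(p,q)$.
In both cases the drawn set is $f$.
By Lemma~\ref{lem:box}, this contradicts tameness.

2. We use induction on $k$.
If $\Lambda=0$ there is nothing to prove.
If only its $i$-th column is nonzero, projecting $X$ and $\psi$ on $x_i$ gives the port.
Otherwise $X$ is thin by part 1, so it is covered by sheets by Lemma~\ref{lem:thin}.
Intersect $X$ with one sheet, and project away the determined coordinate $x_j$.
On the sheet, $x_j$ depends only on $\nu$, or is an affine function of another coordinate with a fixed slope.
So we obtain an access with $k-1$ variables.
Apply the induction hypothesis to it, and take the preimages of its pieces in the intersection.
\qed
\end{proof}

The \emph{overlap} of two ports $(U,h)$ and $(U',h')$ is the relation
\[O=\{(x,x')\in U\times U'\mid h(x)=h'(x')\}.\]
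We do not claim that it is describable.
But a word written through one port can be read through the other, and this is enough.

\begin{lemma}
\label{lem:overlap}
If two ports have parallel directions, their overlap is a finite union of usable links.
Otherwise it has at most one element.
In both cases it is reducible.
\end{lemma}
\begin{proof}
The second claim is clear, and a relation with at most one element is the product of its projections.
So let the directions satisfy $p\Lambda=q\Lambda'$, where $p,q$ are nonzero multiples of moduli of $U,U'$.
By Lemma~\ref{lem:boundary}, $U$ is the union of a bounded number of maximal progressions of step $p$.
The $j$-th of these is describable by Lemma~\ref{lem:closure}(2).
The same holds for $U'$ and $q$, so we may assume that $U$ and $U'$ are single progressions.
Then $h(U)$ and $h'(U')$ are progressions with the same step vector.
Hence $O$ is a link of step $(p,q)$.
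Moreover, at each of its two ends $(x,x')$, either $x$ is an end of $U$ or $x'$ is an end of $U'$.

We show that $\dom O$ is describable.
Let $\rho'$ be the first or the last element of $U'$, and let $\rho=\{x\in U\mid h(x)\in h'(\rho')\}$.
Use the patterns $\psi,\psi'$ of the two ports with the same symbol $P$.
The condition $\rho\ne\emptyset$ is a test on the parameters.
Require that, when it holds, $\psi'$ is true at $\rho'$ and $\psi$ is true at exactly one element.
This can be satisfied by making $P$ true only on $h'(\rho')$, and it forces that element to be the one in $\rho$.
So $[\rho\ne\emptyset]\wedge\psi$ describes $\rho$.
Thus the ends of $\dom O$ lie in a bounded describable relation, and $\dom O$ is describable by Lemma~\ref{lem:closure}(3) and~(2).
Symmetrically, so is $\ran O$.

To express that $O$ carries $\tau$ to $\tau'$, first require that the tracks are blank outside $\dom O$ and $\ran O$ respectively.
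Then, for each letter $\gamma$, take a fresh symbol $P^\gamma$ and require
\[\tau(x)=\gamma\Leftrightarrow P^\gamma_{h(x)}\quad(x\in\dom O),\qquad
\tau'(x')=\gamma\Leftrightarrow P^\gamma_{h'(x')}\quad(x'\in\ran O).\]
Since $h$ and $h'$ are injective, such $P^\gamma$ exist iff $\tau(x)=\tau'(x')$ for all $(x,x')\in O$.
\qed
\end{proof}

\subsection{The Dichotomy}

\begin{lemma}[Main Lemma]
\label{lem:main}
Every tame signature is foldable.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:access} to all templates.
List the maps of the resulting ports as $h_0,h_1,\dots$, starting with the identity $h_0$ of $D$.
For each piece on which the index tuple depends only on $\nu$, add to the list the map that sends $a$ to this tuple (the empty map when the piece is empty).
We get injective partial maps $h_0,\dots,h_{m-1}$ on $D$ whose ranges cover $A$.
Their overlaps are reducible, by Lemma~\ref{lem:overlap} or because they have at most one element.
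The guards and the pieces are reducible by Lemma~\ref{lem:reducible}.

Let $F$ be a finite set of usable links to which all these relations reduce.
It has finite orbits by Lemma~\ref{lem:orbit}.
Let $\kappa_0:D\to\N$ be given by Lemma~\ref{lem:fold}.
Every $z\in A$ has a unique \emph{name} $(l,y)$, with $z=h_l(y)$ and $l$ least.
Set
\[\kappa(z)=m\,\kappa_0(y)+l.\]
This is an injection defined by constraints, and $\kappa=m\kappa_0$ on $D$.

Multiplying all coordinates by $m$ preserves plainness: relativize the quantifiers to multiples of $m$, and rescale the unary relations.
Hence the order and the guards have plain images under $\kappa$.
Let $(G,\bar e)$ be a template and $l<m$.
The relation ``$\bar x\in G$ and $\bar e(\bar x)$ has name $(l,y)$'' is first-order definable from the pieces, the overlaps and $a$.
So its image under $m\kappa_0$ is plain, and it stays plain when $l$ is added to the last coordinate.
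The union of these relations over $l$ is the image required for the template.
\qed
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\Sigma$ be any signature.
\begin{enumerate}
\item If $\Sigma$ is foldable, then the spectrum of every extended $\Sigma$-schema is definable in linear arithmetic, and it is computed by a procedure that does not depend on $\Sigma$.
In particular, satisfiability is decidable.
\item If $\Sigma$ is not foldable, then satisfiability of $\Sigma$-schemata is r.e.-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part is Theorem~\ref{thm:spectrum}.
In the second, $\Sigma$ is wild by the Main Lemma, and Theorem~\ref{thm:wild} applies.
\qed
\end{proof}

\begin{example}
\label{ex:double}
On the frame $[0..200\pn]$, the guard $y=2x\wedge\pn\le x\le100\pn$ is a link whose orbits have at most eight classes.
With no template but the basic one, the signature is foldable by Lemma~\ref{lem:fold}.
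The guard $y=2x\wedge0\le x\le\pn$ is also a link.
But for nonstandard $\pn$ one of its orbits contains $\langle\pn\rangle,\langle\pn\rangle/2,\langle\pn\rangle/4,\dots$, so this guard gives an undecidable class.
\end{example}

\subsection{Explicit Classes}

Foldability is a semantic condition.
We first give a syntactic condition that suffices for decidability.
In this subsection schemata are monadic, their domains are Boolean combinations of inequalities and congruences, and distinct iterations bind distinct variables.
A \emph{form} is a homogeneous linear function.
An \emph{affine map} is a map $z\mapsto\lambda z+u(\pars)$, where the \emph{slope} $\lambda$ is a nonzero rational and $u$ is a rational form.

\begin{definition}[Balanced Schema]
A schema is \emph{balanced} if there are a form $T(\pars)$ whose coefficients are all positive, an affine map $\chi_\vi$ for each bound variable $\vi$, and an affine map $\chi_P$ for each symbol $P$, such that:
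\begin{itemize}
\item every inequality with at least two bound variables is a positive multiple of some $\pm\chi_\vi(\vi)\pm\chi_\vj(\vj)\le kT+c$;
\item every atom $P_e$ with a bound variable satisfies some identity $\chi_P(e)=\pm\chi_\vi(\vi)+kT+c$.
\end{itemize}
The signs and the rationals $k,c$ may vary from one occurrence to another.
\end{definition}

Nothing is required of congruences, of inequalities with one bound variable, or of indices with none.
Regularly nested and bound-linear schemata are balanced, with $T=\pn$ and identity maps.
The schema $Mix\wedge Inc$ is not bound-linear, but it is balanced: let $\chi_\vi,\chi_X,\chi_Y$ be the doubling map, and let the other maps be the identity.

\begin{theorem}
\label{thm:balanced}
The spectrum of a balanced schema, with any number of parameters, is effectively definable in linear arithmetic.
\end{theorem}
\begin{proof}
Find $T$ and the maps by search, with $T$ integral.
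Multiply all the maps by a common integer, so that their coefficients and all $k,c$ become integers.
Replace each bound variable $\vi$ by a variable standing for $\chi_\vi(\vi)$, with a unary test that it lies in $\chi_\vi(\Z)$.
Replace each atom $P_e$ by $P_{\chi_P(e)}$.
For each $\nu$ this only renames propositional variables, so the spectrum is unchanged.

All variables and indices now lie in $D=[-K(T+1)..K(T+1)]$ for some computable $K$.
Turn the domains into tests, and write each atom $P_e$ as $\bigvee_{z\in D}[z=e]\wedge P_z$.
Congruences are Boolean combinations of unary tests.
We obtain an extended $\Sigma$-schema, where $\Sigma$ has only the basic template, and guards $\pm x\pm y\le kT+c$ besides $D$.
Each such guard reduces to the link $\pm x\pm y=kT+c$ in $D^2$.
Under these links, the orbit of $\xi$ consists of classes $\pm\xi+k\langle T\rangle$, $k\in\Z$, that lie between $-K\langle T\rangle$ and $K\langle T\rangle$.
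So it is finite.
Since $A=D$, Lemma~\ref{lem:fold} gives a folding, and Theorem~\ref{thm:spectrum} applies.
\qed
\end{proof}

Classes of schemata are often specified by the shape of the indices and inequalities, with the ranges left free.
For such classes the criterion can be made completely explicit.
Fix the parameters.
Let $\mathcal I$ and $\mathcal J$ be finite sets of integral forms in the parameters and in further variables.
We assume that $x\in\mathcal I$, that each form of $\mathcal I$ involves at least one of these variables, and that each form of $\mathcal J$ involves at least two.
The class $\Class$ consists of the schemata in which, up to an injective renaming of variables and the addition of an integer:
\begin{itemize}
\item every index with a bound variable is in $\mathcal I$;
\item every inequality with at least two bound variables is $\ell\le0$ or $\ell\ge0$, with $\ell\in\mathcal J$.
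\end{itemize}
A form $\lambda x+u(\pars)$ of $\mathcal I$ gives the affine map $x\mapsto\lambda x+u$.
A form $\lambda x+\mu y+u(\pars)$ of $\mathcal J$ gives the affine map $x\mapsto-(\lambda x+u)/\mu$.
Let $\Gamma$ be the group generated by all these maps.

\begin{theorem}
\label{thm:forms}
Satisfiability in $\Class$ is decidable iff the following three conditions hold. Otherwise it is r.e.-complete.
\begin{enumerate}
\item Apart from parameters, each form of $\mathcal I$ has one variable and each form of $\mathcal J$ has two.
\item All elements of $\Gamma$ have slope $\pm1$.
\item There is a form $T$, with all coefficients positive, such that every translation in $\Gamma$ is by a rational multiple of $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that the conditions hold.
Let $x\mapsto u_0-x$ be a reflection in $\Gamma$, or let $u_0=0$ if there is none.
In the coordinate $\chi(z)=z-u_0/2$, every element of $\Gamma$ reads $z\mapsto\pm z+kT$.
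Using $\chi$ for all variables and symbols, we see that every schema of the class is balanced.

Conversely, put $|\pars|=\pn_1+\dots+\pn_d$.
Let $\Sigma_K$ have the frame $D=[-K|\pars|..K|\pars|]$, a guard $\{\bar x\in D^k\mid\ell=0\}$ for each $\ell\in\mathcal J$, and a template $(D^k,e)$ for each $e\in\mathcal I$.
After quantifier elimination in the tests on the parameters, $\Sigma_K$-schemata belong to $\Class$.
By Theorem~\ref{thm:wild}, it suffices to show that $\Sigma_K$ is wild for large $K$ when a condition fails.

Suppose that 1 fails.
If a form of $\mathcal I$ has two variables or more, apply Lemma~\ref{lem:access}(1), since $D^k$ is not thin.
If $\ell\in\mathcal J$ has $k\ge3$ variables, take $\nu=(n,\dots,n)$ with $n$ a multiple of their coefficients.
For large $K$, the guard of $\ell$ then has on the order of $n^{k-1}$ elements, while each sheet contains only $O(n^{k-2})$ of them.
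So $\Sigma_K$ is wild by Lemma~\ref{lem:thin}.

Suppose now that 1 holds.
The graph in $D^2$ of each generator of $\Gamma$ is a finite union of usable links, by Lemmata~\ref{lem:drawn} and~\ref{lem:overlap}.
We choose $\nu$ in some $\Z^*$, divisible by all the coefficients $\lambda,\mu$.
These links then join any class to its image under a generator, provided that both lie strictly inside the frame.
By Lemma~\ref{lem:orbit}, it is enough to find an infinite orbit.
Let $\omega>0$ be nonstandard.

If 2 fails, a generator or its inverse has a slope $\alpha$ with $0<|\alpha|<1$.
Take $\nu=(\omega,\dots,\omega)$, and let $\xi$ be the class fixed by this map.
It is a rational multiple of $\langle\omega\rangle$.
For large $K$, the distinct classes $\xi+\alpha^r\langle\omega\rangle$, $r\in\N$, lie in one orbit.

If 3 fails, $\Gamma$ contains a translation by a nonzero form $t$ whose coefficients are neither all positive nor all negative.
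(If there are two non-proportional translations, combine them so as to cancel one coefficient.)
So $t(\nu_0)=0$ for some nonzero $\nu_0\in\N^d$, and $t(\nu_1)\ne0$ for some $\nu_1\in\N^d$.
Take $\nu=\omega'\nu_0+\omega\nu_1$, where $\omega'$ exceeds all standard multiples of $\omega$.
The classes $r\langle t(\nu)\rangle$, $r\in\N$, are distinct, and their absolute values are at most $\langle|\nu|\rangle$.
One fixed word in the generators and their inverses leads from each to the next.
For large $K$ all the intermediate classes are strictly inside the frame, so the orbit is infinite.
\qed
\end{proof}

The conditions are easy to check.
Under condition 2, the translations of $\Gamma$ are generated by those among the generators, and by the differences $u-u'$ for generators $x\mapsto u-x$ and $x\mapsto u'-x$.

\begin{example}
Take two parameters $\pn,\pmm$, and let $\mathcal J=\{x-y\}$.
The indices $\vi$, $\pn-\vi$ and $\vi+\pn+\pmm$ together give a decidable class.
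The indices $\vi$, $\pn-\vi$ and $\pmm-\vi$ together give an undecidable one.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

We have characterized the signatures whose schemata have a decidable satisfiability problem, and we have given one procedure for all of them.
The procedure uses automata; it is not a strategy for {\sc dpll}$^\star$.
It does bear on that calculus, because the general looping relation of \cite{nested} is a first-order statement about two spectra.
This relation is undecidable for arbitrary schemata, and Theorem~\ref{thm:spectrum} decides it on every foldable class.

The closest positive result is the decidability of bound-linear schemata \cite{jair}, obtained by transforming them into regular ones.
Foldings extend that idea of re-indexing, and Theorem~\ref{thm:forms} places the undecidable extensions of \cite{jair} in a complete classification.
The closest dichotomy that we know of is due to Milchior \cite{milchior}.
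He proves that first-order logic on words, with the order and a relation of linear arithmetic without parameters, is undecidable unless the relation is definable from the order and congruences.
With parameters the boundary is different, as $x+y=\pn$ and Example~\ref{ex:double} show.
Our setting also has symbols of any arity, and does not assume that the order is available.
For undecidability of linear arithmetic with one uninterpreted predicate, see \cite{hvw}.

Several of our tools have well-known ancestors.
Deriving undecidability from large grids follows Seese \cite{seese}.
Studying a relation through its local periodicity and its sections is in the spirit of Muchnik \cite{muchnik}.
Cutting an interval along the finite orbits of endpoints is a standard device for systems of partial isometries \cite{glp}.

Three questions remain open.
First, foldability is semi-decidable, and Theorem~\ref{thm:forms} gives an effective criterion when the ranges are free, but we have not shown that foldability is decidable for arbitrary signatures.
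Already with one parameter, this involves the orbits of rational affine maps between subintervals of $[0,1]$; see \cite{gko} for related problems on such maps.
Second, we have not analysed the complexity of the procedure.
Third, our classes are closed under Boolean operations and nesting.
By Lemma~\ref{lem:access}(1), no decidable class of this kind admits $P_{\vi,\vj}$ with $\vi$ and $\vj$ ranging independently over $[1..\pn]$, as the binary multiplier of \cite{nested} does.
Decidable classes with such atoms must restrict how they are combined, and these classes remain to be classified.

\end{document}
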